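\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trel}{T_{\mathrm{rel}}}

\title{A Short Proof of Optimal Relaxation Time\\ for Edge Colorings on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlson, Chen, Feng, and Vigoda proved that the Glauber dynamics for $q$-edge
colorings of an $n$-vertex tree of maximum degree $\Delta$ has relaxation time
$O_{\Delta,q}(n)$ whenever $q\ge\Delta+2$. We give a short, self-contained proof.
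It removes one star from the tree at a time, and controls each removal by an
inequality on that star which follows from Cauchy--Schwarz. The proof also gives
much smaller constants. For the heat-bath version of the dynamics the relaxation
time is $O(\Delta^3n)$ when $q=\Delta+2$. When $q\ge\Delta+3$ it is
$O(n+\Delta n/(q-\Delta)^2)$, which is tight up to a universal factor.
\end{abstract}

\section{Introduction}

This paper concerns the Glauber dynamics on the edge colorings of a tree.
Let $T=(V,E)$ be a tree with $n\ge2$ vertices and maximum degree $\Delta$.
Write $\Omega$ for the set of maps $\sigma:E\to[q]=\{1,\dots,q\}$ that are
\emph{proper}, meaning that no color appears twice at a vertex, and write $\mu$
for the uniform distribution on $\Omega$.

One step of the \emph{Glauber dynamics} draws a uniform pair
$(e,c)\in E\times[q]$ and gives $e$ the color $c$ if the result is proper.
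Its \emph{heat-bath} version draws a uniform edge $e$, and then a uniform color
among those that $e$ can properly take. Both transition matrices are symmetric
with nonnegative eigenvalues, so the \emph{relaxation time} is
$\Trel=1/(1-\lambda_2)$, where $\lambda_2$ is the second largest eigenvalue.

Polynomial mixing on trees for $q\ge\Delta+1$ is due to Delcourt, Heinrich, and
Perarnau~\cite{DHP20}. At $q=\Delta+1$ the relaxation time need not be linear,
as the work of Dyer, Goldberg, and Jerrum~\cite{DGJ06} on $3$-colorings of a path
shows. Carlson, Chen, Feng, and Vigoda proved that it is linear for every
larger $q$.

\begin{theorem}[{\cite[Theorem 1]{CCFV25}}]\label{thm:main}
If $q\ge\Delta+2$, then on every $n$-vertex tree of maximum degree $\Delta$ the
Glauber dynamics for $q$-edge colorings satisfies $\Trel=O_{\Delta,q}(n)$.
\end{theorem}

We give a short proof of Theorem~\ref{thm:main} in the following explicit form.

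\begin{theorem}\label{thm:explicit}
Let $q\ge\Delta+2$, and set
\[
 t=\begin{cases}\Delta&\text{if }q=\Delta+2,\\ 4&\text{if }q\ge\Delta+3,\end{cases}
 \qquad K=1+\frac{\Delta}{(q-\Delta)^2},\qquad C=100\,t^2K .
\]
On every $n$-vertex tree of maximum degree at most $\Delta$, the Glauber dynamics
has $\Trel\le qCn$, and its heat-bath version has $\Trel\le Cn$.
\end{theorem}

For $q=\Delta+2$ this gives $C=O(\Delta^3)$, while the constant in~\cite{CCFV25}
is $q^{\Delta^{O(\ell)}}$ with $\ell=O(\Delta^2\log^2\Delta)$. For $q\ge\Delta+3$
the heat-bath bound has the right order in $n$, $\Delta$ and $q$
(Remark~\ref{rem:tight}).

Here is an overview of the proof. We keep the inductive scheme of~\cite{CCFV25}.
The variance of a function is bounded by a weighted sum of local variances, one
for each edge. When new edges are attached below a leaf edge $e$, the old local
variance at $e$ has to be bounded by local variances in the larger tree. This
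step is called \emph{root-tensorization} in~\cite{CCFV25}. The weights stay
bounded if the new leaf edges enter with a coefficient less than $1$. To obtain
such a coefficient, \cite{CCFV25} attaches a regular tree of height $\ell$,
couples colorings along an alternating path, realizes the coupling by three-stage
canonical paths, and bounds their congestion through counting and tail estimates.

Our observation is that height one is enough. Suppose $e$ has $k$ admissible
colors and receives $d$ children. To compare the conditional means of a function
when $e$ has color $a$ and when it has color $b$, we pass through the colorings
in which the children avoid both colors. There $e$ can be recolored in one move.
The key estimate, Lemma~\ref{lem:free}, bounds the cost of making the children
avoid a color, \emph{summed over all colors}. It gives the children a coefficient
arbitrarily close to
\[
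 \frac3k\cdot\frac{d}{d+1},
\]
which is less than $1$ because $k\ge q-\Delta+1\ge3$. We therefore need no
canonical paths, no tail estimates, and no reduction to regular trees.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:analysis} states two
inequalities for stars and deduces the theorems. The first inequality is proved
in Section~\ref{sec:root}, and the second is derived from it in
Section~\ref{sec:star}. We do not reprove the results of~\cite{CCFV25} on mixing
times or on the case $q=\Delta+1$.

\paragraph{Related works}
We know of one other proof of Theorem~\ref{thm:main}. Wang~\cite{Wan26}
establishes a log-Sobolev inequality, which is stronger and gives
$O_{\Delta,q}(n\log n)$ mixing time. That proof combines the component dynamics
of Sly and Zhang~\cite{SZ17} with multi-level recoloring procedures and doubly
exponential concentration of posterior distributions. The results for line
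graphs~\cite{WZZ24,Haq26} and for vertex colorings of general graphs~\cite{Miz26}
need about $2\Delta$ colors in our setting. Weak spatial mixing on trees also
needs $q\ge2\Delta-1$~\cite{CWZZ25}.

Several of our ingredients come from earlier work. Recursive decompositions of
the variance on a tree were used by Martinelli, Sinclair, and Weitz~\cite{MSW04}.
Root-tensorization at height one appears in \cite[Appendix B]{CCFV25} for
$q=\Delta+1$, with leaf coefficient $8$, and our identity~\eqref{eq:split} is an
averaged form of the three-move path used there. Spectral gap bounds for stars,
in the spirit of Lemma~\ref{lem:star}, appear in~\cite{DHP20,CCFV25}. We prove
ours by the familiar recursion of conditioning on one coordinate and averaging
(cf.~\cite{LY93}). The proof of Lemma~\ref{lem:free} uses Stein's device of an
exchangeable pair~\cite{Ste86}. No result from these papers is assumed below.

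\section{Preliminaries}\label{sec:prelim}

Throughout, $\sigma$ is a sample from $\mu$ and $f$ is a real function on
$\Omega$. Let $\sigma^{e\to c}$ be $\sigma$ with $e$ recolored $c$, and let
$A_e=A_e(\sigma)=\{c:\sigma^{e\to c}\in\Omega\}$. Note that $\sigma(e)\in A_e$.
For $S\subseteq E$, put $\mu_Sf=\E[f\mid\sigma_{E\setminus S}]$.

We use the same notation when $[q]$ is replaced by another palette, or when one
edge is confined to a list of colors. Then $\Omega$ is the set of proper
colorings that obey these restrictions. A \emph{star} is a set of edges with a
common endpoint. In a coloring of a star, a color of the palette is \emph{free}
if no edge of the star has it.

\subsection{Approximate tensorization of variance}

Given the other colors, $\sigma(e)$ is uniform on $A_e$. Hence the \emph{local
variance} $\D_e(f):=\E\big[\Var[f\mid\sigma_{E\setminus\{e\}}]\big]$ satisfies
\begin{equation}\label{eq:local}
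 \D_e(f)=\E\big[(f-\mu_ef)^2\big]
 =\E\bigg[\frac1{2|A_e|}\sum_{c\in A_e}\big(f(\sigma)-f(\sigma^{e\to c})\big)^2\bigg].
\end{equation}
If we condition on the colors of some edges other than $e$, compute the local
variance at $e$ in the conditional distribution, and average, we recover
$\D_e(f)$. We use this without further comment. \emph{Approximate tensorization
of variance} with constant $C$ is the inequality
\begin{equation}\label{eq:AT}
 \Var[f]\le C\sum_{e\in E}\D_e(f)\qquad\text{for all }f .
\end{equation}

\subsection{From tensorization to relaxation time}\label{sec:gap}

The heat-bath transition operator is the average over $e$ of the orthogonal
projections $\mu_e$, so it is positive semidefinite. Its Dirichlet form is
$|E|^{-1}\sum_e\D_e(f)$. By the variational characterization of $\lambda_2$,
inequality~\eqref{eq:AT} is equivalent to $\Trel\le C|E|$ for this chain.

For the Glauber dynamics, the update at $e$ acts on each class of colorings that
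agree outside $e$ as $(1-|A_e|/q)I+(|A_e|/q)\mu_e$. So this chain is also positive
semidefinite. By~\eqref{eq:local}, its Dirichlet form is
\[
 \frac1{2q|E|}\sum_{e\in E}\E\sum_{c\in A_e}\big(f(\sigma)-f(\sigma^{e\to c})\big)^2
 \ \ge\ \frac1{q|E|}\sum_{e\in E}\D_e(f),
\]
and so \eqref{eq:AT} implies $\Trel\le qC|E|$.

\section{Relaxation time analysis}\label{sec:analysis}

\subsection{Two inequalities for stars}

The first lemma is the root-tensorization inequality described in the
introduction.

\begin{lemma}\label{lem:root}
Consider a star made of an edge $e$ and a set $S$ of $d\ge1$ further edges, with
a palette $P$ of $d+1+s$ colors, where $s\ge2$. Let $L\subseteq P$ have size
$k\ge1$, and let $\sigma$ be uniform among the proper colorings with
$\sigma(e)\in L$. Then for all $f$ and all $\eps>0$,
\[
 \Var\big[\E[f\mid\sigma(e)]\big]
 \le(1+\eps)\,\frac3k\cdot\frac d{d+1}\sum_{g\in S}\D_g(f)
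 +\Big(1+\frac1\eps\Big)\Big(1+\frac{2(d+s)}{sk}\Big)\D_e(f).
\]
\end{lemma}

The second lemma is approximate tensorization for a single star.

\begin{lemma}\label{lem:star}
For the uniform proper coloring of a star with $j\ge1$ edges from a palette of at
least $j+2$ colors, $\Var[f]\le10\sum_e\D_e(f)$ for all $f$.
\end{lemma}

\subsection{Removing one star: Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}}

Fix $\Delta$ and $q\ge\Delta+2$, and let $t,K,C$ be as in
Theorem~\ref{thm:explicit}. A \emph{leaf edge} is an edge with an endpoint of
degree one. We show by induction on $|E|$ that every tree of maximum degree at
most $\Delta$ satisfies
\begin{equation}\label{eq:IH}
 \Var[f]\le 20t\sum_{\text{leaf edges }h}\D_h(f)
 +C\sum_{\text{other edges }h}\D_h(f)\qquad\text{for all }f.
\end{equation}
Since $20t\le C$, this gives \eqref{eq:AT}, and both theorems follow by
Section~\ref{sec:gap}.

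\paragraph{Base case.} If $T$ is a star, Lemma~\ref{lem:star} gives~\eqref{eq:IH}.

\paragraph{Inductive case.} Suppose $T$ is not a star. Then $\Delta\ge2$, and so
$t\ge2$. Let $v$ and $u$ be the second and third vertices of a longest path, and
let $e=\{u,v\}$. The edge $e$ is not a leaf edge, and the other edges at $v$ form
a set $S$ of $d$ leaf edges, with $1\le d\le\Delta-1$. Deleting these edges and
their leaves gives a tree $T'=(V',E')$. In $T'$ the edge $e$ is a leaf edge, and
every other edge has the same type as in $T$.

All proper colorings of $T'$ have the same number of extensions to $T$, so
$\sigma_{E'}$ is a uniform proper coloring of $T'$. View $F=\mu_Sf$ as a function
of this coloring, and write $\D'_h$ for local variances in $T'$. Given
$\sigma_{E'}$, the star $S$ is colored uniformly from $q-1\ge d+2$ colors. The
law of total variance and Lemma~\ref{lem:star} give
\begin{equation}\label{eq:total}
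 \Var[f]=\Var[F]+\E\big[\Var[f\mid\sigma_{E'}]\big]
 \le\Var[F]+10\sum_{g\in S}\D_g(f).
\end{equation}
It remains to bound the local variances of $F$.

An edge $h\in E'\setminus\{e\}$ meets no edge of $S$. So $A_h$ is the same in $T$
and $T'$, and $\sigma(h)$ and $\sigma_S$ are independent given the remaining
colors. Thus $\mu_h$ and $\mu_S$ commute, and Jensen's inequality gives
\begin{equation}\label{eq:far}
 \D'_h(F)=\E\big[(\mu_S(f-\mu_hf))^2\big]\le\D_h(f).
\end{equation}

For the edge $e$, condition on all colors outside $S\cup\{e\}$. This is the
setting of Lemma~\ref{lem:root}, where $P=[q]$ and $L$ is the set of colors not
used by the other edges at $u$. Here $k\ge q-\Delta+1$ and $s=q-1-d\ge q-\Delta$,
so
\[
 \frac3k\cdot\frac d{d+1}\le1-\frac1t
 \qquad\text{and}\qquad
 1+\frac{2(d+s)}{sk}=1+\frac2k+\frac{2d}{sk}\le2K .
\]
The first bound uses $k\ge3$ and $d+1\le\Delta$ when $q=\Delta+2$, and uses
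$k\ge4$ otherwise. Apply the lemma with $\eps=1/(2t)$ and average over the
conditioning. The left side becomes $\D'_e(F)$. Since $2(1+2t)\le5t$, we obtain
\begin{equation}\label{eq:near}
 \D'_e(F)\le\Big(1-\frac1{2t}\Big)\sum_{g\in S}\D_g(f)+5tK\,\D_e(f).
\end{equation}

Now bound $\Var[F]$ in \eqref{eq:total} by the inductive hypothesis for $T'$, and
substitute \eqref{eq:far} and~\eqref{eq:near}. Each edge of $E'\setminus\{e\}$
keeps its weight. The edge $e$ receives weight $20t\cdot5tK=C$, and each edge of
$S$ receives weight
\[
 20t\Big(1-\frac1{2t}\Big)+10=20t .
\]
This is \eqref{eq:IH} for $T$. \qed

\begin{remark}[Tightness]\label{rem:tight}
The factor $K$ is necessary, by the example behind \cite[Theorem 5]{CCFV25}.
Suppose both endpoints of $e$ have degree $\Delta$, and let
$f=\one[\sigma(e)=1]$. Then $\Var[f]=\frac1q(1-\frac1q)$, and the only nonzero
local variance is $\D_e(f)=\frac1q\E\big[1-1/|A_e|\ \big|\ \sigma(e)=1\big]$.
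Given $\sigma(e)$, the colors missing at the two endpoints form independent
uniform $(q-\Delta)$-subsets of $q-1$ colors. So $|A_e|$ has conditional mean
$1+(q-\Delta)^2/(q-1)$. By Jensen's inequality, any constant in \eqref{eq:AT} is
at least
\[
 \Big(1-\frac1q\Big)\Big(1+\frac{q-1}{(q-\Delta)^2}\Big)\ge\frac23K .
\]
For $q\ge\Delta+3$, the heat-bath chain on any such tree therefore has
$\Trel=\Theta(Kn)$, with universal implied constants.
\end{remark}

\section{Root-tensorization on a star: Proof of Lemma~\ref{lem:root}}\label{sec:root}

The next lemma bounds how far the mean of $f$ moves when a color is required to
be free. It is proved in Section~\ref{sec:free}.

\begin{lemma}\label{lem:free}
Let $\sigma$ be a uniform proper coloring of a star $S$ with $d\ge1$ edges from a
palette of $d+s$ colors, where $s\ge2$. For each color $b$ put
$\delta_b=\E[f\mid b\text{ is free}]-\E[f]$. Then
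\[
 \sum_b\delta_b^2\le\frac32\cdot\frac d{d+1}\sum_{g\in S}\D_g(f).
\]
\end{lemma}

\subsection{Changing the color of the root edge}

We work in the setting of Lemma~\ref{lem:root}. Write $\E^a$ for expectation given
$\sigma(e)=a$. For distinct $a,b\in L$ put
\[
 m_a=\E^a[f],\qquad m_{ab}=\E^a[f\mid b\text{ is free}].
\]
Sums over $a\ne b$ run over ordered pairs in $L$. Since $\sigma(e)$ is uniform on
$L$, the variance to be bounded equals $\frac1{2k^2}\sum_{a\ne b}(m_a-m_b)^2$.
Write
\begin{equation}\label{eq:split}
 m_a-m_b=(m_a-m_{ab})+(m_{ba}-m_b)+(m_{ab}-m_{ba}),
\end{equation}
and use $(x+y+z)^2\le2(1+\eps)(x^2+y^2)+(1+1/\eps)z^2$. The first two terms
of~\eqref{eq:split} have the same sum of squares, so
\begin{equation}\label{eq:two-sums}
 \Var\big[\E[f\mid\sigma(e)]\big]
 \le\frac{2(1+\eps)}{k^2}\sum_{a\ne b}(m_{ab}-m_a)^2
 +\frac{1+1/\eps}{2k^2}\sum_{a\ne b}(m_{ab}-m_{ba})^2 .
\end{equation}

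\paragraph{The first sum.} Given $\sigma(e)=a$, the star $S$ is colored uniformly
from the $d+s$ colors of $P\setminus\{a\}$. Apply Lemma~\ref{lem:free}, drop the
terms with $b\notin L$, and average over $a$:
\begin{equation}\label{eq:first}
 \frac1k\sum_{a\ne b}(m_{ab}-m_a)^2\le\frac32\cdot\frac d{d+1}\sum_{g\in S}\D_g(f).
\end{equation}

\paragraph{The second sum.} Given $\sigma(e)=a$, a color $b\in L\setminus\{a\}$ is
free exactly when $b\in A_e$, and this has probability $p=s/(d+s)$. Recoloring
$e$ is a bijection from $\{\sigma(e)=a,\ b\text{ free}\}$ to
$\{\sigma(e)=b,\ a\text{ free}\}$. Hence
\[
 m_{ab}-m_{ba}=\E^a[Z_b\mid b\in A_e],
\]
where $Z_b=f(\sigma)-f(\sigma^{e\to b})$ if $b\in A_e$, and $Z_b=0$ otherwise.
Given also that $b$ is free, each color of $L\setminus\{a,b\}$ is free with
probability $(s-1)/(d+s-1)\le p$. So $|A_e|$ has conditional mean at most $2+pk$.
By Cauchy--Schwarz,
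\[
 (m_{ab}-m_{ba})^2
 \le\E^a\big[|A_e|\ \big|\ b\in A_e\big]\cdot
    \E^a\Big[\frac{Z_b^2}{|A_e|}\ \Big|\ b\in A_e\Big]
 \le\frac{2+pk}{p}\,\E^a\Big[\frac{Z_b^2}{|A_e|}\Big].
\]
Sum over $b$, average over $a$, and use \eqref{eq:local}:
\begin{equation}\label{eq:second}
 \frac1k\sum_{a\ne b}(m_{ab}-m_{ba})^2\le2\Big(k+\frac2p\Big)\D_e(f).
\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:two-sums}
proves Lemma~\ref{lem:root}. \qed

\subsection{Freeing a color: Proof of Lemma~\ref{lem:free}}\label{sec:free}

Put $N=d+s$ and $X=\sum_b\delta_b^2$. We may assume $\E[f]=0$. Each color is free
with probability $s/N$, so
\[
 \E[f\mid b\text{ is free}]=\delta_b,\qquad
 \E[f\mid b\text{ is not free}]=-\frac sd\,\delta_b .
\]
Given $\sigma$, choose independently a uniform edge $g\in S$ and a uniform free
color $y$. Let $x=\sigma(g)$ and $\sigma'=\sigma^{g\to y}$. By symmetry, $(x,y)$
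is a uniform ordered pair of distinct colors. Given $y=b$, the coloring $\sigma$
is uniform among those in which $b$ is free. Given $x=b$, it is uniform among
those in which $b$ is not free. Therefore
\[
 \E\big[f(\sigma)(\delta_y-\delta_x)\big]
 =\frac1N\sum_b\Big(1+\frac sd\Big)\delta_b^2=\frac Xd .
\]
The triple $(\sigma,g,y)$ is uniform on its range, so the involution
$(\sigma,g,y)\mapsto(\sigma',g,x)$ preserves its distribution. This involution
exchanges $\sigma$ with $\sigma'$ and $x$ with $y$. Consequently
\begin{equation}\label{eq:pair}
 \E\big[(f(\sigma)-f(\sigma'))(\delta_y-\delta_x)\big]=\frac{2X}d .
\end{equation}
We compute the second moments of the two factors. Since $|A_g|=s+1$ for every
$g\in S$, formula~\eqref{eq:local} gives
\[
 \E\big[(f(\sigma)-f(\sigma'))^2\big]=\frac{2(s+1)}{ds}\sum_{g\in S}\D_g(f).
\]
Since $(x,y)$ is a uniform pair of distinct colors,
\[
 \E\big[(\delta_y-\delta_x)^2\big]
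 =\frac{2NX-2(\sum_b\delta_b)^2}{N(N-1)}\le\frac{2X}{N-1}.
\]
Applying Cauchy--Schwarz to \eqref{eq:pair} now yields
\[
 X\le\frac{s+1}s\cdot\frac d{d+s-1}\sum_{g\in S}\D_g(f),
\]
and the lemma follows because $s\ge2$. \qed

\section{Approximate tensorization on a star: Proof of Lemma~\ref{lem:star}}\label{sec:star}

We use induction on $j$, for all palettes at once. For $j=1$ we have
$\Var[f]=\D_e(f)$. Let $j\ge2$, let $P$ be the palette, and fix an edge $e$.
Conditioning on $\sigma(e)$ removes one edge and one color, so the inductive
hypothesis bounds $\E\big[\Var[f\mid\sigma(e)]\big]$. To bound
$\Var\big[\E[f\mid\sigma(e)]\big]$, apply Lemma~\ref{lem:root} with $L=P$,
$d=j-1$, $s=|P|-j\ge2$ and $\eps=1$. Here $k=d+s+1\ge j$ and $2(d+s)/(sk)\le1$.
Adding the two bounds gives
\[
 \Var[f]\le\Big(10+\frac6j\Big)\sum_{g\ne e}\D_g(f)+4\,\D_e(f).
\]
After averaging over the $j$ choices of $e$, every edge has coefficient
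\[
 \frac{j-1}j\Big(10+\frac6j\Big)+\frac4j\le10-\frac{10}j+\frac6j+\frac4j=10 .
\]
This completes the induction. \qed

\section{Open problems}

\begin{enumerate}
\item For $q=\Delta+2$, the best constant in \eqref{eq:AT} that is valid for all
trees lies between $\Omega(\Delta)$ and $O(\Delta^3)$. What is its order?

\item Is the relaxation time of the Glauber dynamics linear when $q=\Delta+1$ and
$\Delta\ge3$? This question comes from~\cite{CCFV25}, and our argument does not
reach it. With $s=1$ and $L=\{a,b\}$, the function
$f=\one[b\in\sigma(S)]-\one[a\in\sigma(S)]$ has $\D_e(f)=0$,
\[
 \Var\big[\E[f\mid\sigma(e)]\big]=\Big(\frac d{d+1}\Big)^2,
 \qquad\text{and}\qquad
 \sum_{g\in S}\D_g(f)=\frac d{2(d+1)} .
\]
So the leaf coefficient at height one is at least $2d/(d+1)\ge1$.

\item Does Lemma~\ref{lem:root} have an entropy analogue that gives an equally
short proof of the $O_{\Delta,q}(n\log n)$ mixing time bound of~\cite{Wan26}?
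\end{enumerate}

\end{document}
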